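\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\rit{\mathbb{R}}
\def\zit{\mathbb{Z}}
\def\cX{\mathcal{X}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}

\begin{document}

\centerline{\Large \bf A short proof of the nonlinear instability}

\medskip

\centerline{\Large \bf of generic shear layers}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsection*{Abstract}

A theorem of Bian and Grenier states that a shear layer with nonzero wall stress is
nonlinearly unstable when the viscosity $\nu$ is small: a disturbance of size $\nu^N$
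reaches the size $\nu^{1/4+\theta}$ in a time of order $\nu^{-1/2}\log\nu^{-1}$.
We give a short and self-contained proof. It uses neither the Green function nor the
spectrum of the Orr--Sommerfeld operator, but only one approximate mode and an explicit
approximate inverse on one vertical line of the complex plane.


\section{Introduction}

We consider a viscous incompressible fluid in the half plane $\Omega=\rit\times\rit_+$,
governed by the Navier--Stokes equations
\beq \label{NS1}
\partial_t V^\nu+(V^\nu\cdot\nabla)V^\nu+\nabla q^\nu-\nu\Delta V^\nu=F^\nu,
\eeq
\beq \label{NS2}
\nabla\cdot V^\nu=0,\qquad V^\nu|_{y=0}=0 .
\eeq
A profile $U(y)$ generates a solution $U^\nu=(U_s(t,y),0)$ without force, called a shear
layer, through
$$
\partial_tU_s=\nu\partial_y^2U_s,\qquad U_s(t,0)=0,\qquad U_s(0,y)=U(y).
$$

It has been understood since Heisenberg, Tollmien, Schlichting and Lin that a small
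viscosity destabilizes even the profiles which are stable for the Euler equations
\cite{DR}. The unstable waves are long, of length $\nu^{-1/4}$, and grow at the slow rate
$\nu^{1/2}$. They were constructed rigorously by Grenier, Guo and Nguyen \cite{GGN}, and
studied further in \cite{BG2,CWZ}. Grenier and Nguyen \cite{GN} deduced a nonlinear
instability for monotone analytic profiles, under a spectral assumption. The general
result is Theorem 1.1 of Bian and Grenier \cite{BG}, which we prove in the following form.
A profile is called smooth if it has bounded derivatives of all orders, as is implicit in
the estimates of \cite[Section 2.2]{BG}.

\begin{theorem} \label{main}
Let $U$ be a smooth profile with $U(0)=0$ and $U'(0)\neq0$. Assume that $U-U_+$ and $U''$
decay exponentially at infinity, where $U_+>0$. Let $0<\theta\le1/4$, and let $N$ and $s$
be positive integers. There exist $C_0,\sigma>0$ with the following property. For every
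small enough $\nu$, setting
$$
T^\nu=C_0\,\nu^{-1/2}\log\nu^{-1},
$$
there exist a force $F^\nu$ and a solution $V^\nu=U^\nu+\nabla^\perp\Psi^\nu$ of
(\ref{NS1})--(\ref{NS2}) on $[0,T^\nu]$, with $\nabla^\perp\Psi^\nu(t)\in H^s(\Omega)$,
such that
\beq \label{small}
V^\nu(0)=U^\nu(0),\qquad \|F^\nu\|_{L^\infty([0,T^\nu],H^s(\Omega))}\le\nu^N,
\eeq
\beq \label{large}
\|V^\nu(T^\nu)-U^\nu(T^\nu)\|_{L^\infty}\ge\sigma\,\nu^{1/4+\theta}.
\eeq
If the zeros of $U$ are simple, then $V^\nu(T^\nu)$ has the vertical scales $\nu^{-1/4}$,
$1$ and $\nu^{1/4}$. Namely, the function
$\Psi_*(X,y)=\nu^{-1/4-\theta}\Psi^\nu(T^\nu,\nu^{-1/4}X,y)$ satisfies, for all $X\in\rit$
and $Y>0$, as $\nu\to0$,
\beq \label{scales}
\begin{aligned}
\Psi_*(X,\nu^{-1/4}Y)&\to U_+e^{-k_0Y}\cos k_0X,\\
\Psi_*(X,Y)&\to U(Y)\cos k_0X,\\
\nu^{-1/4}\Psi_*(X,\nu^{1/4}Y)&\to \Re\bigl(e^{ik_0X}\phi_{in}(Y)\bigr),
\end{aligned}
\eeq
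where $k_0>0$, $\phi_{in}(0)=\phi_{in}'(0)=0$ and $\phi_{in}'(+\infty)=U'(0)$.
If $U$ has a multiple zero, then (\ref{large}) holds with the larger bound
$\sigma\nu^\theta$.
\end{theorem}

In \cite{BG} the solution is said to exhibit the three scales, without a definition. The
limits (\ref{scales}) make this precise. They hold in particular when $U$ vanishes only at
the wall, which is the situation, with a single critical layer, described in
\cite[Section 2.1]{BG}. When $U$ has a multiple zero, the wave that we use is inviscid and
we do not claim (\ref{scales}). The three scales are then obtained only in a weak sense: a
term which has them, of size a high power of $\nu$, may be added to $V^\nu$ without
affecting the estimates. We do not discuss the theorems of \cite{BG} on secondary
instabilities and on Prandtl layers.

\medskip

The proof of \cite{BG} rests on the Green function of the Orr--Sommerfeld equation. It also
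needs an exact unstable eigenvalue, the most unstable wave number, the adjoint mode, a study
of the resonant terms and wave packets. Three observations allow us to do without them.

\begin{itemize}

\item The correctors need not solve a Cauchy problem. They only have to be small in the
past. We therefore invert the linearized operator on a line $\Re\lambda=\gamma>0$ lying to
the \emph{left} of the growing mode. There is then no resonance, and the mode need be
neither exact nor the most unstable one.

\item An inverse with a relative error $O(\nu^{1/4})$ is enough, because the iteration which
removes the nonlinear terms removes this error too. Such an inverse is obtained by solving
twice a second order equation which obeys the maximum principle.

\item A periodic solution can be localized at the very end, by a slow modulation of its
amplitude.

\end{itemize}

Several ingredients are borrowed. The use of approximate solutions of high order is due to
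Grenier \cite{Gr}. The first observation is the Lyapunov--Perron construction of unstable
manifolds. The change of unknown behind the second one, identity (\ref{DGV}) below, was
introduced by Dietert and G\'erard-Varet \cite{DGV} for the Prandtl equation. The outer and
wall solutions and their dispersion relation are classical \cite{DR}, and we find a root at
a large rescaled wave number, as in \cite{GGN,LYZ}. Section \ref{fast} uses a long wave
expansion in the manner of Drazin and Howard \cite{DH}. No theorem of these papers is used.

\medskip

Section \ref{prelim} introduces the function spaces and states the only linear result that
we need. It is proved in section \ref{slow} when the zeros of $U$ are simple, and in
section \ref{fast} otherwise. Section \ref{proof} deduces the theorem from it. A reader
interested in generic profiles may skip section \ref{fast}.

\subsubsection*{Notations}

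We set $b=U'(0)$, $\ell=\log\nu^{-1}$, $\nabla^\perp=(\partial_y,-\partial_x)$,
$\Delta_\alpha=\partial_y^2-\alpha^2$ and
$$
Ig(y)=-\int_y^{+\infty}g(y')\,dy' .
$$
Square roots have positive real part. Constants, including those implied by $\lesssim$,
never depend on $\nu$.


\section{Preliminaries} \label{prelim}

We speak of the \emph{slow case} when all the zeros of $U$ are simple, hence finite in
number, and of the \emph{fast case} otherwise. We define a horizontal frequency $\kappa$, a
sublayer thickness $\eps$ and a weight $\rho(y)$ by
$$
\begin{array}{llll}
\hbox{slow case:}\quad&\kappa=\nu^{1/4},\quad&\eps=\nu^{1/4},\quad&\rho=(\eps^2+U^2)^{1/2},\\[2pt]
\hbox{fast case:}&\kappa=1,&\eps=\nu^{1/2},&\rho=(\eps^2+\tanh^2y)^{1/2}.
\end{array}
$$
In both cases $\nu=\kappa^2\eps^2$, and we use the variables
$$
\tau=\kappa^2(t-T^\nu),\qquad X=\kappa x .
$$

\subsection{Orr--Sommerfeld equations}

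Let $\psi=\partial_y\psi=0$ at $y=0$. The field $U^\nu+\nabla^\perp\psi$ satisfies
(\ref{NS2}), and the curl of the left hand side of (\ref{NS1}) is
$$
\cN(\psi)=(\partial_t+U_s\partial_x-\nu\Delta)\Delta\psi-\partial_y^2U_s\,\partial_x\psi
+\nabla^\perp\psi\cdot\nabla\Delta\psi .
$$
Since $\Omega$ is simply connected, this field solves (\ref{NS1}) with the force
$(I\cN(\psi),0)$. Our task is to make this force small. With $d(t,y)=\int_0^y(U_s-U)$, we
have $I\cN(\psi)=\kappa R(\psi)$, where
\begin{align*}
R(\psi)&=L\psi+Q(\psi+d,\psi+d),\\
L\psi&=I\bigl[(\kappa\partial_\tau+U\partial_X-\kappa\eps^2\Delta)\Delta\psi
-U''\partial_X\psi\bigr],\\
Q(\psi,\phi)&=\partial_XI(\partial_y\psi\,\Delta\phi)-\partial_X\psi\,\Delta\phi .
\end{align*}
Here $\Delta=\kappa^2\partial_X^2+\partial_y^2$, and $Q(d,d)=0$. On functions
$e^{\lambda\tau+ikX}\psi(y)$, the operator $L$ acts as the integrated Orr--Sommerfeld
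operator
\beq \label{OS}
L_{k,\lambda}\psi=I\bigl[(a-\kappa\eps^2\Delta_\alpha)\Delta_\alpha\psi-a''\psi\bigr],
\qquad a=\kappa\lambda+ikU,\qquad\alpha=\kappa|k| .
\eeq
Let $A=a-\kappa\eps^2\partial_y^2$. If $\psi$ and its derivatives decay exponentially, then
\beq \label{OS2}
L_{k,\lambda}\psi=A\psi'-a'\psi-\alpha^2I(a\psi)+\kappa\eps^2(2\alpha^2\psi'-\alpha^4I\psi).
\eeq

\subsection{Functional spaces}

A wave number $k_0>0$, depending only on $U$, will be given by Lemma \ref{root} or Lemma
\ref{rayleigh}. By interpolation between the decay of $U-U_+$ and the bound on $U^{(2j)}$,
there is $\beta\in(0,k_0)$ such that $|\partial_y^j(U-U_+)|\le C_je^{-2\beta y}$ for every
$j$.

All the functions below depend on $\nu$, and some on $\lambda$. Powers of
$\Lambda=\ell+|\lambda|$ will be harmless, so we include them in the definitions. When there
is no parameter $\lambda$ we take $\Lambda=\ell$.

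\begin{definition}
A function $f(y)$ belongs to $S$ if $|\partial_y^jf|\le C_j\Lambda^{C_j}\rho^{-j}$ for all
$j\ge0$. A function $f(\tau,X,y)$ belongs to $S$ if it is a trigonometric polynomial in
$k_0X$, of degree bounded independently of $\nu$, and if each $\partial_\tau^mf$ satisfies
such bounds, uniformly in $\tau$ and $X$. We set $E=e^{-\beta y}S$.

The space $\cX$ of stream functions consists of the $\psi\in S$ such that
$$
\psi|_{y=0}=\partial_y\psi|_{y=0}=0,\qquad
\partial_y\psi,\ \rho^{-1}\partial_X\psi\in e^{-\beta\kappa y}S,\qquad
\Delta\psi\in\rho^{-1}E .
$$
The space $\cF$ of forces is $E$ in the fast case. In the slow case it consists of the
$f\in\rho E$ whose mean in $X$ lies in $\eps E$.
\end{definition}

When we say that a linear map sends one of these spaces into another, we mean that each
weighted derivative of the image is bounded by a power of $\Lambda$ times finitely many
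weighted derivatives of the argument. When $k$ is fixed we identify $f(y)$ with
$e^{ikX}f(y)$. Constants may depend on $k$, since only finitely many values of $k$ will
occur.

In both cases
$$
\rho(0)=\eps\le\rho\lesssim\min(1,\eps+y),\qquad|\rho^{(j)}|\lesssim\rho^{1-j},\qquad
\int_y^{y+1}\rho^{-1}\lesssim\ell .
$$
Thus $f\in\rho^mE$ means that $\partial_y^jf=O(\rho^{m-j}e^{-\beta y})$ for all $j$, up to
powers of $\Lambda$. The space $S$ is an algebra, and
\beq \label{rules}
\eps E\subset\rho E\subset E,\qquad\partial_y(\rho^mE)\subset\rho^{m-1}E,\qquad
I(\rho^{-1}E)\subset E .
\eeq
In particular, an element of $\rho E$ which satisfies the two boundary conditions lies in
$\cX$. Applying (\ref{rules}) to each term of $L$ and $Q$, we get
\beq \label{bilinear}
L\cX\subset E,\qquad Q(\cX,\cX)\subset E,\qquad\kappa E\subset\cF\subset E .
\eeq
The factor $\kappa$ in the last formula is the origin of the exponent $1/4$ in
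(\ref{large}).

\begin{lemma} \label{drift}
On the time interval $\eps^2\le\nu t\le2\nu T^\nu$ we have $d\in\nu^{1/2}\cX$.
\end{lemma}

\begin{proof}
Let $t_1=\nu t$, so that $t_1\lesssim\nu^{1/2}\ell$ and
$\partial_\tau=\eps^2\partial_{t_1}$. Let $K$ be the heat kernel at time $t_1$, let
$U_{odd}$ be the odd extension of $U$, and let $\tilde U$ be a smooth extension which
vanishes for $y\le-1$. For $y\ge0$,
$$
U_s-U=(K*\tilde U-\tilde U)+K*(U_{odd}-\tilde U).
$$
The first term and all its derivatives in $\tau$ and $y$ are $O(t_1e^{-2\beta y})$. The
function $U_{odd}-\tilde U$ is supported in $y\le0$ and is $O(y^2)$. Hence
$\rho^j\partial_y^j\partial_\tau^m$ of the second term is bounded by a constant times
$$
(\eps+y)^j\,\eps^{2m}\,t_1^{1-m-j/2}\,e^{-y^2/8t_1}\lesssim t_1e^{-\beta y}.
$$
Therefore $\partial_yd\in\nu^{1/2}E$. As $d$ does not depend on $X$ and satisfies the
boundary conditions, the lemma follows.
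\end{proof}

\subsection{The operator $A$}

Let $\gamma>0$, and let $u$ be a bounded solution of $qu-\partial_z^2u=g$ on $z>0$, where
$\Re q\ge\gamma$. Then $\gamma|u|-\partial_z^2|u|\le|g|$ in the sense of distributions, and
the maximum principle gives
\beq \label{MP}
|u(z)|\le|u(0)|e^{-\sqrt\gamma z}
+\frac1{2\sqrt\gamma}\int_0^{+\infty}e^{-\sqrt\gamma|z-z'|}|g(z')|\,dz' .
\eeq
For $\Re\lambda\ge\gamma$ we denote by $A^{-1}f$ the solution of $Au=f$ in $H^1_0(\rit_+)$,
given by the Lax--Milgram theorem.

\begin{lemma} \label{airy}
In the fast case, or if $k=0$, the operator $A^{-1}$ maps $\kappa E$ into $E$. In the slow
case with $k\neq0$, it maps $\rho^mE$ into $\rho^{m-1}E$ for every integer $m$.
\end{lemma}

\begin{proof}
Set $z=y/\eps$, $r=\rho/\eps$ and $q=a/\kappa$, so that $A=\kappa(q-\partial_z^2)$ and
$\Re q\ge\gamma$. We have $q\in r^pS$ and $1/q\in r^{-p}S$, with $p=0$ in the first
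situation and $p=1$ in the second. For $p=1$ the lower bound on $|q|$ comes from
$$
|kU|/\eps\le|q|+|\lambda|\le(1+|\lambda|/\gamma)|q| .
$$
We must show that $(q-\partial_z^2)u=f\in r^mE$ implies $u\in r^{m-p}E$.

Define $u_0=f/q$ and $u_{j+1}=\partial_z^2u_j/q$. Then $u_j\in r^{m-p-2j}E$. For $n\ge1$ the
remainder $v=u-u_0-\dots-u_{n-1}$ satisfies, up to powers of $\Lambda$,
$$
(q-\partial_z^2)v=\partial_z^2u_{n-1}=O(W),\qquad v(0)=O(1),\qquad
W=r^{m-p-2n}e^{-\beta y}.
$$
The function $r\ge1$ is uniformly Lipschitz in $z$, and $r(0)=1$. Hence
$W(z')\lesssim W(z)e^{\sqrt\gamma|z-z'|/2}$, and (\ref{MP}) gives $v=O(W)$. All the $z$
derivatives of $q$ are $O(r)$. The equation, together with interpolation on unit intervals
for $j=1$, then gives $\partial_z^jv=O(r^jW)$. So
$\rho^j\partial_y^jv=O(r^{m-p}e^{-\beta y})$ for $j\le n$, and $n$ is arbitrary.
\end{proof}

\subsection{Linear instability and approximate inverse}

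\begin{proposition} \label{linear}
There exist $k_0>0$, $\lambda_0\in\mathbb C$ and $0<\gamma<\Re\lambda_0$, independent of
$\nu$, with the following properties.
\begin{itemize}
\item[(a)] For $k=k_0$ there is $\phi_0\in\cX$ with $L_{k_0,\lambda_0}\phi_0\in\eps\cF$,
whose pointwise limit as $\nu\to0$ exists and is not identically zero.
\item[(b)] For $k\in k_0\zit$ and $\Re\lambda=\gamma$ there is a linear map
$G_{k,\lambda}:\cF\to\cX$, continuous in $\lambda$, such that
$L_{k,\lambda}G_{k,\lambda}-\mathrm{Id}$ maps $\cF$ into $\eps\cF$.
\end{itemize}
\end{proposition}

For $k=0$ we have $\cF=\kappa E$ and $L_{0,\lambda}\psi=A\psi'$. By Lemma \ref{airy},
$G_{0,\lambda}f=\int_0^yA^{-1}f$ is an exact inverse, for any $\gamma>0$. In the next two
sections we may thus assume $k\neq0$.


\section{``Slow'' instabilities} \label{slow}

Here $\kappa=\eps$, $\alpha=\eps|k|$ and $\cF=\rho E$. We may neglect any term of
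$\eps\rho E$, and in particular any term of $\eps^2E$. By (\ref{OS2}),
\beq \label{hydro}
L_{k,\lambda}\psi-(A\psi'-a'\psi)\in\eps^2E\qquad\hbox{for }\psi\in E .
\eeq
Until section \ref{endslow}, $\gamma$ is any positive number and $\Re\lambda\ge\gamma$.

\subsection{Three approximate solutions}

\subsubsection*{A particular solution}

Since $(A\eta)'=A\eta'+a'\eta$, the function $\psi=A\eta$ satisfies
\beq \label{DGV}
A\psi'-a'\psi=A^2\eta'-\eps^3(2a''\eta'+a'''\eta).
\eeq
Given $f\in\rho E$, we therefore set
$$
\eta=IA^{-1}A^{-1}f,\qquad\psi_p=A\eta .
$$
Lemma \ref{airy} gives $\eta'\in\rho^{-1}E$. By (\ref{rules}), $\eta\in E$,
$\psi_p\in\rho E$, and the last term of (\ref{DGV}) lies in $\eps^2E$. Hence
\beq \label{part}
L_{k,\lambda}\psi_p-f\in\eps^2E .
\eeq
It remains to correct the boundary values
$$
B\psi=\bigl(\eps^{-1}\psi(0),\psi'(0)\bigr).
$$
Note that $B\psi_p$ is bounded by a power of $\Lambda$.

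\subsubsection*{The outer solution}

Write $a=ik(U-c)$, where $c=i\eps\lambda/k$. Fix $h\in C_c^\infty([0,+\infty))$ which, near
each zero $y_j$ of $U$, equals the constant $U_+^2/U'(y_j)$. Let
\beq \label{outer}
\psi_{out}=(U-c)e^{-\alpha y}+\alpha h-\alpha c\,ye^{-2\beta y}.
\eeq
We have $\psi_{out}\in\rho e^{-\beta\eps y}S$ if $|k|\ge k_0$. Moreover
$\Delta_\alpha\psi_{out}\in E$, because
$$
\Delta_\alpha\bigl((U-c)e^{-\alpha y}\bigr)=(U''-2\alpha U')e^{-\alpha y}.
$$
So $\psi_{out}$ satisfies all the bounds which define $\cX$. Modulo $\eps^2E$, the image of
the first term of (\ref{outer}) by (\ref{OS}) is
$$
I\bigl[-2ik\alpha(U-c)U'e^{-\alpha y}\bigr]\equiv ik\alpha(U_+^2-U^2).
$$
The second term gives $ik\alpha(Uh'-U'h)$, and the third gives $0$. The function
$U_+^2-U^2+Uh'-U'h$ vanishes at the zeros of $U$, and so belongs to $\rho E$. (No choice of
$h$ achieves this at a multiple zero.) Therefore
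\beq \label{out2}
L_{k,\lambda}\psi_{out}\in\eps\rho E,\qquad
B\psi_{out}=\Bigl(\frac\lambda{ik}+\frac{|k|U_+^2}b,\ b\Bigr).
\eeq

\subsubsection*{The wall solution}

Let $w(z)$ be the bounded solution of
\beq \label{w}
w''=(\lambda+ikbz)w,\qquad w(0)=1 .
\eeq
It is a multiple of the Airy function which decays as $z\to+\infty$; this function cannot
vanish at $z=0$, by (\ref{MP}). Thus $w$ is holomorphic in $\Re\lambda>0$. By (\ref{MP})
again, $|w|\le e^{-\sqrt\gamma z}$, and (\ref{w}) then gives
$|w^{(j)}|\lesssim(1+|\lambda|+z)^je^{-\sqrt\gamma z}$. Set
$$
\Phi(z)=\int_z^{+\infty}(z'-z)w(z')\,dz',\qquad\psi_w(y)=\eps\Phi(y/\eps)\in\eps E .
$$
Integrating (\ref{w}) gives $(\lambda+ikbz)\Phi'-ikb\Phi-\Phi'''=0$, whence
$$
A\psi_w'-a'\psi_w=ik(U-by)\Phi'(y/\eps)-ik\eps(U'-b)\Phi(y/\eps)\in\eps^2E .
$$
With $m_j=\int_0^{+\infty}z^jw\,dz$, we obtain
\beq \label{wall}
L_{k,\lambda}\psi_w\in\eps^2E,\qquad B\psi_w=(m_1,-m_0).
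\eeq

\subsection{Dispersion relation}

The determinant of $B\psi_{out}$ and $B\psi_w$ is $-D(k,\lambda)/(ik)$, where
$$
D(k,\lambda)=\Bigl(\lambda+\frac{ik|k|U_+^2}b\Bigr)m_0+ikb\,m_1 .
$$
This function is holomorphic in $\Re\lambda>0$ and does not depend on $\nu$.

\begin{lemma} \label{root}
For fixed $k\ne0$ we have $D(k,\lambda)\sim\lambda^{1/2}$ as $|\lambda|\to\infty$ in
$\Re\lambda\ge\gamma$. Moreover there exist $k_0>0$ and $\lambda_0$, with $\Re\lambda_0>0$,
at which $D=0$ and $m_0\neq0$.
\end{lemma}

\begin{proof}
Let $|\lambda|\to\infty$, with $\Re\lambda\ge\gamma$ and $k^2=O(|\lambda|)$. The estimates
of this proof are uniform in $k$. Put $\zeta=\lambda^{1/2}z$ and
$\vartheta=ikb\lambda^{-3/2}=O(|\lambda|^{-1})$. The function
$w_1=\bigl(1-\vartheta(\zeta+\zeta^2)/4\bigr)e^{-\zeta}$ satisfies $w_1(0)=1$ and
$$
(\lambda+ikbz)w_1-\partial_z^2w_1=-\frac{\lambda\vartheta^2}4(\zeta^2+\zeta^3)e^{-\zeta}.
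$$
As $|\arg\zeta|\le\pi/4$, the right hand side is $O(|\lambda|^{-3/2})$ in $L^1((1+z)dz)$.
By (\ref{MP}), so is $w-w_1$. Hence
$$
m_0=\lambda^{-1/2}+O(|\lambda|^{-3/2}),\qquad m_1=\lambda^{-1}+O(|\lambda|^{-3/2}),
$$
which proves the first claim. Now take $\lambda=-ik^2U_+^2/b+\mu$ and let $k\to+\infty$.
Locally uniformly in $\Re\mu>0$,
$$
\lambda^{1/2}D(k,\lambda)=\mu+ikb\lambda^{-1/2}+O(k^{-1})\to\mu-\mu_*,\qquad
\mu_*=\frac{|b|^{3/2}}{U_+}\,e^{-i\pi\,\mathrm{sgn}(b)/4}.
$$
Since $\Re\mu_*>0$, Hurwitz's theorem gives a zero with $\mu$ close to $\mu_*$ for every
large $k$. The expansion of $m_0$ shows that $m_0\ne0$ there.
\end{proof}

\subsection{Proof of Proposition \ref{linear} in the slow case} \label{endslow}

At $(k_0,\lambda_0)$ we set
\beq \label{mode}
\phi_0=\psi_{out}+\frac b{m_0}\psi_w .
\eeq
Then $B\phi_0=0$ and $\phi_0(y)\to U(y)$. Thus (a) follows from (\ref{out2}) and
(\ref{wall}).

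The functions $D(k,\cdot)$, for $k\in k_0\zit\setminus\{0\}$, have countably many zeros
altogether. We choose $\gamma\in(0,\Re\lambda_0)$ so that the line $\Re\lambda=\gamma$
contains none of them. By Lemma \ref{root}, each $1/D(k,\cdot)$ is bounded on this line.
There are then unique numbers $c_1$ and $c_2$, linear in $f$ and bounded by a power of
$\Lambda$, such that
$$
G_{k,\lambda}f=\psi_p+c_1\psi_{out}+c_2\psi_w
$$
satisfies $BG_{k,\lambda}f=0$. Now (\ref{part}), (\ref{out2}) and (\ref{wall}) give (b).
\qed


\section{``Fast'' instabilities} \label{fast}

Here $\kappa=1$, $\alpha=|k|$ and $\cF=E$. Since $U$ has a zero in $(0,+\infty)$ and
$U_+>0$, it reaches its minimum $U_m\le0$ at some point $y_m>0$. We first show that this
makes $U$ unstable for the Euler equations.

\subsection{Inviscid instability}

\begin{lemma} \label{rayleigh}
For some $\alpha=k_0>0$ and some $c$ with $\Im c>0$, the Rayleigh equation
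$(U-c)\Delta_\alpha\psi=U''\psi$ has a solution $\psi_R\not\equiv0$ such that $\psi_R(0)=0$
and $\psi_R^{(j)}=O(e^{-\alpha y})$ for all $j$.
\end{lemma}

\begin{proof}
Fix $y_1>y_m$ such that $U\ge U_+/2$ on $[y_1,+\infty)$. On
$\cD=\mathbb C\setminus(-\infty,0]$ define
$$
g(\zeta)=\int_0^{y_1}\frac{dy}{(U-U_m+\zeta)^2}.
$$
As $U-U_m\lesssim(y-y_m)^2$, we have $g(r)\gtrsim r^{-3/2}$ for small $r>0$. Hence
$-r_ng'(r_n)/g(r_n)\ge5/4$ along some sequence $r_n\to0$. Locally uniformly in $\cD$,
\beq \label{abs}
\int_0^{y_1}|U-U_m+r_n\zeta|^{-2}\,dy\lesssim g(r_n).
\eeq
By Montel's theorem we may assume that $g(r_n\zeta)/g(r_n)$ converges to a holomorphic
function $\Gamma$, with $\Gamma(1)=1$ and $|\Gamma'(1)|\ge5/4$. By the Schwarz lemma,
$\Gamma$ does not map $\cD$ into itself. Being open, it takes a negative value at some
$\zeta_0\in\cD$. This point is not real, since $\Gamma\ge0$ on $(0,+\infty)$.

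For $\zeta$ near $\zeta_0$ we take
$$
c=U_m-r_n\zeta,\qquad\alpha=\frac1{|\Gamma(\zeta_0)|\,(U_+-U_m)^2\,g(r_n)}\to0 .
$$
The decaying solution of the Rayleigh equation is $\psi=e^{-\alpha y}u$, where $u$, which
is holomorphic in $\zeta$, solves the Volterra equation
$$
u(y)=U_+-c+\int_y^{+\infty}\frac{1-e^{-2\alpha(y'-y)}}{2\alpha}\,
\frac{U''u}{U-c}(y')\,dy' .
$$
For $\alpha=0$ the solution is $U-c$. Hence $\eta=\psi/(U-c)$ equals
$e^{-\alpha y}(1+O(\alpha))$ on $[y_1,+\infty)$. With $P=(U-c)^2\eta'/\alpha$, the Rayleigh
equation reads
$$
\eta'=\alpha(U-c)^{-2}P,\qquad P'=\alpha(U-c)^2\eta .
$$
Integrating the second equation from infinity gives $P(y_1)=-(U_+-c)^2+O(\alpha)$. By
(\ref{abs}) and Gronwall's lemma, $\eta$ and $P$ are bounded on $[0,y_1]$, so that
$P=P(y_1)+O(\alpha)$ there. Consequently
$$
\eta(0)=1+\alpha(U_+-c)^2g(r_n\zeta)+O(\alpha)\to1-\frac{\Gamma(\zeta)}{\Gamma(\zeta_0)} .
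$$
By Hurwitz's theorem, for large $n$, $\eta(0)$ vanishes at some nonreal $\zeta$. Taking
complex conjugates if necessary, we get $\Im c>0$.
\end{proof}

\subsection{Proof of Proposition \ref{linear} in the fast case}

Let $Ray\,\psi=a\Delta_\alpha\psi-a''\psi$. By (\ref{OS}) and (\ref{rules}),
\beq \label{ray}
L_{k,\lambda}\psi-I\,Ray\,\psi\in\eps E\qquad\hbox{if }\psi,\psi''\in E .
\eeq
To correct the slip at the wall we use the Stokes layer
$$
\psi_w=\eps\lambda^{-1/2}\bigl(1-e^{-\sqrt\lambda\,y/\eps}\bigr)e^{-2\beta y}\in\eps E,
\qquad\psi_w(0)=0,\qquad\psi_w'(0)=1 .
$$
Both $\psi_w'-e^{-\sqrt\lambda\,y/\eps}$ and
$Ae^{-\sqrt\lambda\,y/\eps}=ikUe^{-\sqrt\lambda\,y/\eps}$ lie in $\eps E$. Thus
$L_{k,\lambda}\psi_w\in\eps E$, by (\ref{OS2}). Note also that $\psi,\psi'\in E$ and
$\psi(0)=0$ imply $\psi\in\rho E$. Therefore (a) holds with $\lambda_0=-ik_0c$ and
$\phi_0=\psi_R-\psi_R'(0)\psi_w$.

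For (b), given $f\in E$, let $\psi_p=IA^{-1}f$. Then $\psi_p,\psi_p'\in E$, and (\ref{OS2})
gives
$$
L_{k,\lambda}\psi_p-f+Ig\in\eps E,\qquad g=(a'\psi_p)'+\alpha^2a\psi_p\in E .
$$
We next solve $Ray\,\psi_r=g$ with $\psi_r(0)=-\psi_p(0)$. If $\Delta_\alpha^{-1}$ denotes
the Dirichlet inverse, this means
$$
(\mathrm{Id}-K_{k,\lambda})\psi_r=\Delta_\alpha^{-1}(g/a)-\psi_p(0)e^{-\alpha y},\qquad
K_{k,\lambda}\psi=\Delta_\alpha^{-1}(a''\psi/a).
$$
As $\alpha>\beta$ and $a''$ decays exponentially, $K_{k,\lambda}$ is compact on the space
of continuous functions which are $O(e^{-\beta y})$. It does not depend on $\nu$, is
holomorphic in $\Re\lambda>0$, and tends to $0$ as $|\lambda|\to\infty$. By the analytic
Fredholm theorem, $\mathrm{Id}-K_{k,\lambda}$ is invertible outside a countable set. We
choose $\gamma\in(0,\Re\lambda_0)$ so that the line $\Re\lambda=\gamma$ avoids these sets
for all $k\in k_0\zit\setminus\{0\}$. Each inverse is then bounded on this line. This
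bounds $e^{\beta y}\psi_r$, and the equation
$\psi_r''=(\alpha^2+a''/a)\psi_r+g/a$ gives $\psi_r,\psi_r',\psi_r''\in E$. By (\ref{ray}),
$$
G_{k,\lambda}f=\psi_p+\psi_r-(\psi_p+\psi_r)'(0)\,\psi_w
$$
has the required properties. \qed


\section{Proof of the Theorem} \label{proof}

The two cases are now treated together. Let $M\ge2$ be a large number, to be fixed in terms
of $N$ and $s$. We choose an integer $n\ge M/\theta$ and set
$$
C_0=M/\gamma,\qquad\delta=\kappa\nu^\theta,\qquad
J_j=[-C_0\ell+1+j,\ n-j]\quad(0\le j\le n).
$$
For $\tau\in J_0$ the function $e^{\gamma\tau}$ is bounded, and Lemma \ref{drift} gives
$d\in\delta\cX$. Moreover $\eps\le\nu^\theta$ and, by (\ref{bilinear}),
\beq \label{gain}
\delta\,Q(\cX,\cX)\subset\nu^\theta\cF .
\eeq

\subsection{Inversion in time}

\begin{lemma} \label{time}
For $0\le j<n$ there is a linear map $G_j$, from the real functions of $e^{\gamma\tau}\cF$
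on $J_j$ to the real functions of $e^{\gamma\tau}\cX$, such that
$LG_jf-f\in\eps e^{\gamma\tau}\cF$ on $J_{j+1}$.
\end{lemma}

\begin{proof}
Let $\chi_j(\tau)$ be supported in $J_j$ and equal to $1$ on $J_{j+1}$, with derivatives
bounded independently of $\nu$. Write $f=\sum_kf_ke^{ikX}$, a finite sum, and set
$$
\hat f_k(\lambda)=\int e^{-\lambda\tau}\chi_jf_k\,d\tau,\qquad
G_jf=\Re\sum_k\frac1{2i\pi}\int_{\Re\lambda=\gamma}
e^{\lambda\tau+ikX}\,G_{k,\lambda}\hat f_k(\lambda)\,d\lambda .
$$
The length of $J_j$ is $O(\ell)$. Integrating by parts in $\tau$, we see that on the line
$\Re\lambda=\gamma$ every $\lambda^m\hat f_k$ satisfies the bounds of $\cF$, with losses
which are powers of $\ell$ only. This rapid decay absorbs the powers of $|\lambda|$ in
Proposition \ref{linear}(b). The Fourier inversion formula concludes the proof.
\end{proof}

\subsection{Construction of a periodic instability}

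We keep an amplitude $\xi\in[0,1]$ as a parameter, and define
$$
\psi_0=\xi\,\delta\,\Re\bigl(e^{\lambda_0\tau+ik_0X}\phi_0\bigr),\qquad
\psi_{j+1}=\psi_j-G_jR(\psi_j).
$$
We claim that, on $J_j$,
\beq \label{induction}
\psi_j-\psi_0\in\nu^\theta\delta\,e^{\gamma\tau}\cX,\qquad
R(\psi_j)\in\nu^{(j+1)\theta}\delta\,e^{\gamma\tau}\cF .
\eeq
Since $\gamma<\Re\lambda_0$ and $\tau\le n$, we have $\psi_0\in\delta e^{\gamma\tau}\cX$ and
$L\psi_0\in\eps\delta e^{\gamma\tau}\cF$. As
$$
R(\psi_0)=L\psi_0+Q(\psi_0+d,\psi_0)+Q(\psi_0,d),
$$
the claim for $j=0$ follows from (\ref{gain}). If it holds for $j$, then
$\varphi=-G_jR(\psi_j)$ belongs to $\nu^{(j+1)\theta}\delta e^{\gamma\tau}\cX$, and
$$
R(\psi_{j+1})=\bigl(R(\psi_j)+L\varphi\bigr)+Q(\psi_{j+1}+d,\varphi)+Q(\varphi,\psi_j+d).
$$
The first term gains a factor $\eps$ by Lemma \ref{time}. The other two gain a factor
$\nu^\theta$ by (\ref{gain}). This proves (\ref{induction}). In particular
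$R(\psi_n)\in\nu^ME$ on $J_n$.

On the first unit interval of $J_n$ we have $e^{\gamma\tau}\lesssim\nu^M$, hence
$\psi_n\in\nu^M\cX$. We multiply $\psi_n$ by a smooth function of $\tau$ which goes from $0$
to $1$ in this interval, and extend the product by zero back to $t=0$. By (\ref{bilinear}),
the resulting function $\psi$ satisfies
\beq \label{periodic}
\psi\in\delta\cX,\qquad R(\psi)\in\nu^ME\qquad\hbox{for }0\le t\le T^\nu .
\eeq
By construction, $\psi=\sum_{j=1}^{2^n}\xi^j\psi^{(j)}$ and $R(\psi)$ are polynomials in
$\xi$ without constant term. By Lagrange interpolation, their coefficients also belong to
$\delta\cX$ and $\nu^ME$ respectively.

\subsection{Localization}

Let $\chi\in C_c^\infty(\rit)$, with $0\le\chi\le1$ and $\chi(0)=1$. We would like to take
$\xi=\chi(\nu^Mx)$. The mean of $\psi$ need not vanish as $y\to+\infty$, so we extend this
cutoff in a way which creates no vorticity far from the wall. Let $H_j$ be the Poisson
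extension of $\chi^j$ to $\Omega$. This function and all its derivatives are
$O((1+|x|)^{-1})$, and $\nabla H_j$ belongs to every Sobolev space. We define
$$
\Psi^\nu=\sum_jH_j(\nu^Mx,\nu^My)\,\psi^{(j)},\qquad F^\nu=(I\cN(\Psi^\nu),0).
$$
Then $\Psi^\nu$ vanishes near $t=0$ and satisfies the boundary conditions. The field
$V^\nu=U^\nu+\nabla^\perp\Psi^\nu$ solves (\ref{NS1})--(\ref{NS2}), and
$\nabla^\perp\Psi^\nu(t)\in H^s(\Omega)$.

Let us bound the force. Since $H_j$ is harmonic,
$$
\Delta\Psi^\nu=\sum_j\Bigl(H_j\,\Delta\psi^{(j)}
+2\nu^M(\nabla H_j)\cdot\nabla\psi^{(j)}\Bigr).
$$
Thus every term of $\cN(\Psi^\nu)$ contains either $\partial_y^2U_s$ or a space derivative
of some $\psi^{(j)}$, and decays like $e^{-\beta\kappa y}$. The terms in which some $H_j$ is
differentiated carry a factor $\nu^M$. In the other terms we replace $H_j(\nu^Mx,\nu^My)$ by
$\chi^j(\nu^Mx)$. The difference and its derivatives are $O(\nu^M(1+y)/(1+\nu^M|x|))$. What
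remains is $\cN(\psi)=\kappa\partial_yR(\psi)$ evaluated at $\xi=\chi(\nu^Mx)$, which is
controlled by (\ref{periodic}).

A derivative of an element of $S$ costs at most $\rho^{-1}\le\nu^{-1/2}$, up to powers of
$\ell$. Hence there is $C_1>0$, depending only on $s$, such that for small $\nu$
$$
|\nabla^m\cN(\Psi^\nu)|\le\nu^{M-C_1}\,\frac{(1+y)e^{-\beta\kappa y}}{1+\nu^M|x|},
\qquad0\le m\le s .
$$
The $L^2$ norm in $x$ costs $\nu^{-M/2}$. The operator $I$ and the $L^2$ norm in $y$
together cost $\kappa^{-5/2}\le\nu^{-5/8}$. Therefore
$\|F^\nu(t)\|_{H^s}\le\nu^{M/2-C_1-1}$, and the choice $M=2(N+C_1+1)$ gives (\ref{small}).

\subsection{Conclusion}

An element of $\cX$ is $O(\min(1,y))$, up to a power of $\ell$. For $|x|+y\le\nu^{-1}$ we
have $H_j(\nu^Mx,\nu^My)=1+O(\nu)$. In this region, (\ref{induction}) with $\xi=1$ and
$\tau=0$ yields
\beq \label{final}
\delta^{-1}\Psi^\nu(T^\nu,x,y)=\Re\bigl(e^{ik_0X}\phi_0(y)\bigr)
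+O\bigl(\nu^{\theta/2}\min(1,y)\bigr).
\eeq
By Proposition \ref{linear}(a), the right hand side has a nonzero limit at some fixed point
$(X,y)$. As $\Psi^\nu$ vanishes at the wall, the mean value theorem gives
$$
\|\partial_y\Psi^\nu(T^\nu)\|_{L^\infty}\ge\sigma\delta=\sigma\kappa\nu^\theta
$$
for some $\sigma>0$. This is (\ref{large}) in the slow case, and the bound
$\sigma\nu^\theta$ in the fast case.

Finally, in the slow case, (\ref{outer}) and (\ref{mode}) show that, for $Y>0$,
$$
\phi_0(Y/\eps)\to U_+e^{-k_0Y},\qquad\phi_0(Y)\to U(Y),
$$
$$
\eps^{-1}\phi_0(\eps Y)\to\phi_{in}(Y):=\frac b{m_0}\int_0^Y(Y-z)w(z)\,dz .
$$
Together with (\ref{final}), this proves (\ref{scales}) and Theorem \ref{main}. \qed


\end{document}
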